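\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathsf{V}}

\begin{document}

\title[A nonfinite basis theorem for ai-semirings]{A short proof of a nonfinite basis theorem for ai-semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semiring, finite basis problem, hypergraph colouring}

\begin{abstract}
Jackson, Ren and Zhao proved that a finite additively idempotent semiring has no finite identity basis if its noncyclic elements form an order ideal and its variety contains the flat semiring $S_c(a_1\dots a_k)$, where $k$ is at least $3$ and at least the index of the semiring. We give a short proof from first principles. The analysis of hypergraph semirings and of robust colourings of hyperforests is replaced by an exchange of two colours and a count of vertices. The existence of the required hypergraphs is proved along the way.
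\end{abstract}

\maketitle

\section{Introduction}
An \emph{additively idempotent semiring}, or \emph{ai-semiring}, is a set carrying a semilattice operation $+$ and a semigroup operation $\cdot$ that distributes over $+$ on both sides. No constants are included in the signature. Languages, binary relations and the max-plus algebra supply familiar examples. An algebra or variety is \emph{finitely based} (FB) when finitely many of its identities imply all the others, and \emph{nonfinitely based} (NFB) when this fails.

The first finite NFB ai-semiring was found by Dolinka \cite{dol} and has seven elements. Zhao, Ren, Crvenkovi\'c, Shao and Dapi\'c \cite{ZRCSD} gave finite bases for all ai-semirings of order three apart from the following one, known as $S_7$.
\begin{center}
\begin{tabular}{c|ccc}
$+$&$1$&$a$&$0$\\
\hline
$1$&$1$&$0$&$0$\\
$a$&$0$&$a$&$0$\\
$0$&$0$&$0$&$0$
\end{tabular}\qquad
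\begin{tabular}{c|ccc}
$\cdot$&$1$&$a$&$0$\\
\hline
$1$&$1$&$a$&$0$\\
$a$&$a$&$0$&$0$\\
$0$&$0$&$0$&$0$
\end{tabular}
\end{center}
Jackson, Ren and Zhao then showed that $S_7$ is NFB, as one case of a general theorem \cite[Theorem 4.9]{JRZ}. That theorem is the subject of this article, and appears below as Theorem~\ref{thm:main}. We do not revisit the results of \cite{JRZ} on computational complexity or on nilpotent subgroups.

The original proof takes from Erd\H{o}s and Hajnal \cite{EH} a hypergraph of large girth and chromatic number, and presents a semiring by generators and relations read from it. The bulk of the work is to show that small subsemirings of this semiring lie in the variety of $S_c(a_1\dots a_k)$. They are embedded into semirings of suitably enlarged hyperforests, which are in turn identified, using robust colourability, with quotients of subsemirings of direct powers. Later criteria, such as \cite[Theorem 2.2]{GJRZ} and those in \cite{GRZ}, take this step from \cite{JRZ}.

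Two recent papers argue with terms instead, and are the closest to ours. Shao and Gao \cite[\S\S6--7]{SG} treat a variant of $S_c(a_1\dots a_k)$ ordered by divisibility, through a hypergraph preservation lemma for commutative equational deductions. They also rely on the Erd\H{o}s--Hajnal theorem, and on the robust colourability of hyperforests, which they establish by an induction with several cases. Wang, Yin and Wang \cite{WYW} prove a preservation lemma for the identities of $S_7$ by means of private points, and deduce that every finite ai-semiring with $S_7$ in its variety is NFB; see also Yue and Shao \cite{YS}. This does not subsume Theorem~\ref{thm:main}, which also applies to nilpotent semirings. Indeed, the hyperedges in \cite{WYW} grow with the number of variables, whereas ours must keep a fixed size $k$.

We follow the syntactic route of \cite{SG,WYW}. Our contribution is a direct argument, Lemma~\ref{lem:force}, that makes the theory of hyperforests unnecessary: if a few hyperedges force a new word to behave like a hyperedge, then a minimal such family covers too few vertices. Families covering too few vertices are just what a first moment estimate excludes, so no structural information about the hypergraph is ever needed. The resulting proof of Theorem~\ref{thm:main} quotes no result from the literature.

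Section~\ref{sec:semirings} fixes notation. Section~\ref{sec:hyper} contains the two combinatorial lemmas, and Section~\ref{sec:varieties} transfers them to identities and proves the theorem. In Section~\ref{sec:S7} we recover the principal examples, and Section~\ref{sec:problems} lists two problems.

\section{Semirings}\label{sec:semirings}
An ai-semiring $S$ is ordered by $x\leq y\Leftrightarrow x+y=y$, and an \emph{order ideal} is a downward closed subset. We write $\V(S)$ for the variety generated by $S$. An element $g$ is \emph{cyclic} if $g^j=g$ for some $j>1$. The \emph{index} of a finite ai-semiring is the least $k'\geq1$ for which it satisfies $x^{k'}\approx x^{k'+d}$ for some $d\geq1$.

Fix a countably infinite set $X$ of variables. By distributivity, each term may be written as a sum of words, so we regard a \emph{term} as a finite nonempty subset of $X^+$. Terms form an ai-semiring $T$ under union and elementwise product. A \emph{substitution} is a map $\varphi\colon X\to T$, extended to an endomorphism of $T$. Thus the words of $\varphi(x_1\dots x_r)$ are the products $\bw_1\dots\bw_r$ with $\bw_i\in\varphi(x_i)$. As usual, $X^*$ is $X^+$ together with the empty word.

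An ai-semiring is \emph{flat} if it has a multiplicative zero $0$ and any two distinct elements sum to $0$. The flat semiring $S_c(a_1\dots a_k)$ consists of $0$ and the nonempty subsets of $\{1,\dots,k\}$. The product of two subsets is their union if they are disjoint, and is $0$ otherwise. We write $a_i$ for $\{i\}$ and $\ba$ for $a_1\dots a_k$.

For the rest of the article $k\geq3$. A \emph{colouring} is a map $X\to\{a_1,\dots,a_k\}$. A word or a set of variables is \emph{rainbow} under a colouring if each of the $k$ colours occurs in it exactly once. In particular, a rainbow word has length $k$ and no repeated letter. A colouring is also an assignment into $S_c(a_1\dots a_k)$, and flatness gives:
\begin{equation}\label{eq:rainbow}
\text{a term takes the value $\ba$ if and only if all of its words are rainbow.}\tag{$*$}
\end{equation}

\section{Hypergraphs}\label{sec:hyper}
A \emph{hypergraph} $\HH=(V,E)$ will consist of a finite set $V\subseteq X$ of vertices and a set $E$ of $k$-element subsets of $V$, the \emph{hyperedges}. A \emph{hyperedge word} lists the vertices of a hyperedge, once each, in any order. We call $\HH$ \emph{$m$-sparse} if, for $1\leq s\leq m$, any $s$ distinct hyperedges together cover more than $(k-1)s$ vertices.

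Sparsity is equivalent to having girth greater than $m$, though we make no use of this. The first lemma is therefore a form of the Erd\H{o}s--Hajnal theorem \cite{EH}, and its proof is the standard deletion argument going back to Erd\H{o}s \cite{erd}.

\begin{lem}\label{lem:exist}
For all $m,\ell\geq1$ there is an $m$-sparse hypergraph $(V,E)$ such that every map from $V$ to an $\ell$-element set is constant on some hyperedge.
\end{lem}
\begin{proof}
Let $N$ be large. On $2\ell N$ vertices, make each $k$-set a hyperedge independently with probability $\theta=N^{1-k}\log N$. An \emph{obstruction} is either a set of $N$ vertices containing no hyperedge, or a family of $s$ hyperedges, $1\leq s\leq m$, covering at most $(k-1)s$ vertices.

The expected number of obstructions of the first kind is at most $2^{2\ell N}e^{-\theta\binom Nk}$. This tends to $0$, as $\theta\binom Nk\sim N\log N/k!$. For each $s$ there are $O(N^{(k-1)s})$ candidates for an obstruction of the second kind, each present with probability $\theta^s$, so the expected number of these is $O((\log N)^m)$. Hence for large $N$ some outcome has at most $\ell N$ obstructions.

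Delete one vertex of each obstruction, with all hyperedges through it. What remains is $m$-sparse and has at least $\ell N$ vertices, any $N$ of which contain a hyperedge. A map to an $\ell$-element set is constant on some $N$ of these vertices.
\end{proof}

Say that a set $F$ of hyperedges \emph{forces} a word $\bw$ if every colouring that makes all members of $F$ rainbow also makes $\bw$ rainbow. The next lemma is the heart of the proof. The idea of varying a private vertex is also used in \cite[Lemma 3.1]{WYW}.

\begin{lem}\label{lem:force}
In an $m$-sparse hypergraph, a word forced by a set of at most $m$ hyperedges is a hyperedge word.
\end{lem}
\begin{proof}
Suppose that $\bw$ is not a hyperedge word, and that $F$ is a smallest set of hyperedges forcing it, with $|F|\leq m$. A constant colouring shows that $F\neq\varnothing$. Call a vertex \emph{private} if it lies in exactly one member of $F$, and call $e\in F$ a \emph{leaf} if at most one of its vertices is not private.

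Let $e$ be a leaf and $P$ its set of private vertices. By minimality, some colouring makes all members of $F\setminus\{e\}$ rainbow, but not $\bw$. Recolour $P$ so that $e$ is rainbow. The other members of $F$ are unaffected, so $\bw$ has now become rainbow. Thus $\bw$ consists of $k$ distinct letters, and at least one of them, say $x$, lies in $P$. If some $y\in P$ did not occur in $\bw$, then exchanging the colours of $x$ and $y$ would keep all members of $F$ rainbow while removing a colour from $\bw$. So all of $P$ occurs in $\bw$.

It follows that $P\neq e$, since $\bw$ is not a hyperedge word. It also follows that there is at most one leaf, since two leaves would contribute $2(k-1)>k$ letters to $\bw$.

Now let each vertex covered by $F$ share one unit of weight equally among the members of $F$ containing it. A vertex that is not private gives at most $\frac12$ to each. So the leaf, if there is one, receives at most $k-\frac12$, and every other member receives at most $k-1$. The number of vertices covered is thus an integer no greater than $(k-1)|F|+\frac12$, contrary to sparsity.
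\end{proof}

\section{Hypergraph terms in varieties}\label{sec:varieties}
For a hypergraph $\HH$ with at least one hyperedge, let $\bt_\HH$ be the term consisting of all its hyperedge words. For terms $\bu,\bv$, write $\bu\sim\bv$ if
\[
\bp\bu\bq\subseteq\bt_\HH\iff\bp\bv\bq\subseteq\bt_\HH\qquad\text{for all }\bp,\bq\in X^*.
\]
This equivalence is a congruence on $T$. Indeed, $\bp(\bu+\br)\bq$ is the union of $\bp\bu\bq$ and $\bp\br\bq$, while $\bp(\bu\br)\bq$ is the union of the sets $\bp\bu(\bw\bq)$ for $\bw\in\br$, and dually for $\br\bu$. The quotient $A_\HH:=T/{\sim}$ is the syntactic semiring of $\bt_\HH$ in the sense of Pol\'ak \cite{pol}. We need no description of its elements.

The following is our version of the preservation lemmas of \cite{SG} and \cite[Lemma 3.2]{WYW}. The selection of one word for each variable and the bound $2^n$ both appear in the latter.

\begin{lem}\label{lem:transfer}
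If $\HH$ is $2^n$-sparse, then $A_\HH$ satisfies every identity of $S_c(a_1\dots a_k)$ in at most $n$ variables.
\end{lem}
\begin{proof}
Let $\bu\approx\bv$ be such an identity, let $\varphi$ be a substitution, and suppose that $\bp\varphi(\bu)\bq\subseteq\bt_\HH$. By symmetry, it is enough to show that $\bp\varphi(\bz)\bq\subseteq\bt_\HH$ for each word $\bz\in\bv$.

A \emph{selection} is a substitution $\sigma$ that sends each variable $x$ to a single word of $\varphi(x)$. For any selection, $\bp\sigma(\bu)\bq$ is contained in $\bp\varphi(\bu)\bq$, so it consists of hyperedge words. Let $F$ be the set of the corresponding hyperedges. The hyperedge arising from a word of $\bu$ depends only on which variables occur in that word, so $|F|\leq2^n$. As $S_c(a_1\dots a_k)$ satisfies $\bp\sigma(\bu)\bq\approx\bp\sigma(\bv)\bq$, we see from \eqref{eq:rainbow} that $F$ forces $\bp\sigma(\bz)\bq$. Lemma~\ref{lem:force} gives $\bp\sigma(\bz)\bq\in\bt_\HH$.

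Hyperedge words have no repeated letter, so $\bz$ has no repeated variable. Every word of $\varphi(\bz)$ is therefore $\sigma(\bz)$ for some selection $\sigma$, and we are done.
\end{proof}

We can now prove the theorem. The way in which a monochromatic hyperedge meets the order ideal hypothesis is taken from \cite{JRZ}, and identities of the shape used here occur in \cite[\S2]{GJRZ}.

\begin{thm}[Jackson, Ren and Zhao {\cite[Theorem 4.9]{JRZ}}]\label{thm:main}
Suppose that the noncyclic elements of a finite ai-semiring $S$ of index $k'$ form an order ideal, and that $S_c(a_1\dots a_k)\in\V(S)$ for some $k\geq\max(k',3)$. Then $S$ is NFB. More generally, no subvariety $\mathcal V$ of $\V(S)$ containing $S_c(a_1\dots a_k)$ has an identity basis in a bounded number of variables.
\end{thm}
\begin{proof}
Suppose that $\mathcal V$ has a basis of identities in at most $n$ variables each. Take $\HH$ from Lemma~\ref{lem:exist} with $m=2^n$ and $\ell=|S|$. The basis holds in $S_c(a_1\dots a_k)$, so $A_\HH\in\mathcal V$ by Lemma~\ref{lem:transfer}.

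Since $k\geq k'$, every $k$th power in $S$ is cyclic. Since $S$ is finite, there is $d\geq1$ with $g^{d+1}=g$ for all cyclic $g\in S$. Any assignment into $S$ is constant on some hyperedge, so the value of $\bt_\HH$ lies above a $k$th power. That value is then cyclic, because the noncyclic elements form an order ideal. Hence $S$ satisfies
\[
\bt_\HH\approx\bt_\HH^{\,d+1}.
\]
So does $A_\HH$, whence $\bt_\HH\sim\bt_\HH^{\,d+1}$. Taking $\bp$ and $\bq$ empty gives $\bt_\HH^{\,d+1}\subseteq\bt_\HH$. This is impossible, as the words on the left have length $k(d+1)$ and those on the right have length $k$.
\end{proof}

\begin{remark}
The same proof gives the version for the signature $\{+,\cdot,1\}$ \cite[Remark 4.10]{JRZ}, where the empty set is added to $S_c(a_1\dots a_k)$ as an identity element and terms may contain the empty word. Only the last paragraph of the proof of Lemma~\ref{lem:transfer} changes. A variable $x$ may now be repeated in $\bz$, but then $\varphi(x)$ contains just the empty word, so every word of $\varphi(\bz)$ still comes from a selection.
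\end{remark}

\section{The semiring $S_7$}\label{sec:S7}
We indicate how the main examples of \cite{JRZ} follow. Recall that the Brandt monoid $B_2^1=\{1,a,b,ab,ba,0\}$, in which $aba=a$, $bab=b$ and $a^2=b^2=0$, is an ai-semiring under the order with top element $0$ whose only other strict comparisons are $1<ab$ and $1<ba$. Volkov \cite{vol} showed independently of \cite{JRZ} that it is NFB.

\begin{cor}
The following ai-semirings are NFB: $S_c(a_1\dots a_k)$ for $k\geq3$; every finite flat semiring whose variety contains $S_7$, including $S_7$ itself; and $B_2^1$.
\end{cor}
\begin{proof}
In each case the noncyclic elements are minimal, so they form an order ideal. The semiring $S_c(a_1\dots a_k)$ has index $2$, so Theorem~\ref{thm:main} applies to it at once. In the other cases the variety contains $S_7$, which is the subsemiring $\{1,a,0\}$ of $B_2^1$. It remains to see that $S_c(a_1\dots a_k)\in\V(S_7)$ for every $k$, which we do as in \cite[Proposition 2.6]{JRZ}. The tuples other than $(1,\dots,1)$ form a subsemiring of $S_7^k$. Send such a tuple to $0$ if it has a zero coordinate, and otherwise to the set of coordinates at which it equals $a$. This is a homomorphism onto $S_c(a_1\dots a_k)$.
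\end{proof}

\section{Open problems and future directions}\label{sec:problems}
Sparsity enters the proof of Theorem~\ref{thm:main} only through the conclusion of Lemma~\ref{lem:force}. Random choice can be avoided by using known constructions of large girth, such as that of Lov\'asz \cite{lov}, but at a cost in length.

\begin{problem}
For fixed $k$ and $m$, is there an easily described family of hypergraphs of unbounded chromatic number, perhaps with short cycles, that satisfies the conclusion of Lemma~\ref{lem:force}?
\end{problem}

The hypotheses on $S$ were used only to produce an identity with $\bt_\HH$ on one side and some word that is not a hyperedge word on the other. Any other source of such identities, for arbitrarily sparse $\HH$, would serve equally well.

\begin{problem}
For fixed $k\geq3$, which finite ai-semirings having $S_c(a_1\dots a_k)$ in their variety are FB?
\end{problem}

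\begin{thebibliography}{99}
\bibitem{dol} I. Dolinka, A nonfinitely based finite semiring, Internat. J. Algebra Comput. 17 (2007), 1537--1551.
\bibitem{erd} P. Erd\H{o}s, Graph theory and probability, Canad. J. Math. 11 (1959), 34--38.
\bibitem{EH} P. Erd\H{o}s and A. Hajnal, On chromatic number of graphs and set-systems, Acta Math. Acad. Sci. Hungar. 17 (1966), 61--99.
\bibitem{GJRZ} Z. Gao, M. Jackson, M. Ren and X. Zhao, The finite basis problem for additively idempotent semirings that relate to $S_7$, arXiv:2501.19049.
\bibitem{GRZ} Z. Gao, M. Ren and X. Zhao, A continuum in the lattice of semiring varieties: the interval $[\V(S),\V(S^0)]$, arXiv:2609.24514.
\bibitem{JRZ} M. Jackson, M. Ren and X. Zhao, Nonfinitely based ai-semirings with finitely based semigroup reducts, J. Algebra 611 (2022), 211--245; arXiv:2112.13918.
\bibitem{lov} L. Lov\'asz, On chromatic number of finite set-systems, Acta Math. Acad. Sci. Hungar. 19 (1968), 59--67.
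\bibitem{pol} L. Pol\'ak, Syntactic semiring of a language, in Mathematical Foundations of Computer Science 2001, LNCS 2136, Springer, 2001, pp. 611--620.
\bibitem{SG} X. Shao and Z. Gao, Finite bases and joins for semirings defined by the divisibility order, arXiv:2609.26396.
\bibitem{vol} M.V. Volkov, Semiring identities of the Brandt monoid, Algebra Universalis 82 (2021), Paper No. 42.
\bibitem{WYW} L. Wang, Q. Yin and A. Wang, The strong nonfinite basis property of $S_7$, arXiv:2610.13980.
\bibitem{YS} M. Yue and X. Shao, Strong nonfinite basability of the three-element flat semiring $S_7$, arXiv:2610.14068.
\bibitem{ZRCSD} X. Zhao, M. Ren, S. Crvenkovi\'c, Y. Shao and P. Dapi\'c, The variety generated by an ai-semiring of order three, Ural Math. J. 6 (2020), 117--132.
\end{thebibliography}

\end{document}
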